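# Genus two surfaces in (1,2)-knot complements: a counterexample, and a short proof of a corrected classification

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A knot $K\subset S^3$ is a *(1,2)-knot* if it has a *bridge torus* $T$. This means that $T$ splits $S^3$ into solid tori $V_\pm$, each meeting $K$ in a trivial pair of arcs, the *bridges*. A closed surface $S\subset S^3-K$ is *meridionally incompressible* if every compressing disc for $S$ in $S^3$ meets $K$ at least twice.

The main theorem of Eudave-Muñoz [E, Theorem 3.1] states that, for a (1,2)-knot, every such surface of genus two is of one of nine types. Its proof has 23 claims and follows sequences of up to six saddles of eight kinds. I know of no other proof and no published correction. Related classifications are known for (1,1)-knots [E′] and for 3-bridge knots [O].

**That theorem cannot be proved as printed, because its list is incomplete.**

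**Theorem A.** *Some (1,2)-knot has a meridionally incompressible genus two surface that is not isotopic in $S^3$ to a surface of any of the nine types of [E].*

Theorem B below is a corrected classification. It has the same hypotheses as the original, and it describes both the surface and the position of the knot.

The proof is short because it cuts $S$ into two halves of Euler characteristic $-1$. Each half is then a standard family of annuli with one band added, and three elementary rules restrict how two halves can match. No sequences of saddles are enumerated, and no result of [E] is used.

Besides standard cut-and-paste arguments, we use two classical results.

- The complement of a 2-bridge knot contains no closed incompressible surface of genus at least two [HT].
- An incompressible surface in a product $\Sigma\times[0,1]$ with boundary in $\Sigma\times0$ is parallel into $\Sigma\times0$ [W, §3].

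The plan of classifying pieces in two trivial tangles and then matching them is Ozawa's [O]. Lemma 5 uses a standard sweep-out, as in [BS], and the weak reductions of [CG].

## 2. The classification

Let $V$ be a solid torus with boundary $T=T\times0$ and collar $T\times[0,1]$. Let $t$ be two bridges in the collar, each with one maximum. Their ends are the *punctures*. All surfaces miss $t$.

A curve on $T$ is *long* if it is essential in the torus, and *short* otherwise. A short curve is a *$k$-curve* if its disc contains $k$ punctures. The boundary of a surface cuts $T$ into *regions*.

**Arches.** An *arch* is the frontier of $A\times[0,h]$, where $A\subset T$ is an annulus. It *covers* whatever lies in $A\times[0,h]$. It is *long* if $\partial A$ is long. It is a *ring arch* if $\partial A$ consists of a 2-curve and a 4-curve.

**Bands.** Let $\beta$ be a properly embedded arc in a region, missing the punctures. To *add a band* along $\beta$, attach a new collar to $V$ in which $t$ is vertical and the surface has one saddle, along $\beta$. This is the inverse of a $\partial$-compression.

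**Tubes.** Let $N$ be a regular neighbourhood of an arc $\alpha$ with one maximum. Suppose $t$ is a trivial tangle in the ball $N$, with two ends in each disc of $N\cap T$. Let $U$ be the frontier of $N$, an annulus with boundary curves $x,y$.

Take a meridian disc of $V$ crossing $\alpha$ once, delete its intersection with $N$, and attach the half of $U$ that runs to $x$. This gives an annulus $M_x$. Define $M_y$ likewise. A *tube system* is either

- a union $U^mM_x^iM_y^j$ of disjoint parallel copies, with the copies of $U$ innermost; or
- $U^m$, with $m\ge1$, under nested long arches covering $\alpha$.

It is an *$M$-system* if it contains $M_x$ or $M_y$. Its short curves form two *families*, parallel to $x$ and to $y$. If both families are nonempty, the region just outside both is the *chamber*, a twice-holed torus or a four-holed sphere.

The *heads* are the tube systems with one curve in each family. They are $U$, $U$ under arches, and $M_xM_y$.

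**Halves.** We need five kinds.

- A *loop* is $U$ with a band from $x$ to $y$, or one long arch covering $t$ with a band across the annulus under it.
- A *hook* is a head with a band in its chamber, from $y$ to $y$ or from $y$ to a long curve.
- An *end* is a union of long arches with a band that cuts a twice-punctured disc out of an annular region. We also allow this to be done with only one bridge present. The other bridge is then inserted in a thin collar of $T$, under nested long arches or nested ring arches.
- A *clasp* is $M_x^2$ with a band in its twice-punctured pair of pants.
- A *sleeve* is $UM_x^2$ with a band from $y$ to the outermost curve parallel to $x$.

Geometrically, an end is a vertical tube that rises from $T$ and lands on an arch or on a torus, together with some further arches.

**Theorem B.** *Let $S$ be a meridionally incompressible surface of genus two in the complement of a (1,2)-knot $K$. There is a bridge torus $T$ whose halves $(V_\pm,K\cap V_\pm,S\cap V_\pm)$ are, up to homeomorphism and order, one of the following.*

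**(I)** *Two loops.*

**(II)** *Hook and hook, hook and end, end and end, clasp and hook, clasp and end, or sleeve and end. The short curves are either one 2-curve, or two 2-curves and a 4-curve, all concentric.*

**(IIIa)** *$U^2$ with a band joining the two outer curves; and two nested ring arches with a band across the annulus under them.*

**(IIIb)** *$M_xM_y$; and $U$ under one arch. Each has a band in its chamber joining the two long curves.*

Like the original, this says that every pair $(K,S)$ is in the list. It does not assert that every choice of bands and tangles is incompressible, or that the cases are disjoint. In particular, I do not reproduce the wrapping and slope conditions that [E] attaches to its models to guarantee incompressibility.

The following table shows where the nine types occur. It is not used in the proofs.

| Type in [E] | Halves |
|---|---|
| 1 | (I) |
| 2 | two hooks with head $U$ |
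| 3, 4 | a hook with head $U$, and an end |
| 5 | a hook with head $M_xM_y$, and an end |
| 6 | (IIIa), or the next row |
| 7, 8, 9 | a hook whose head has arches, and an end |

The example for Theorem A consists of two hooks whose heads have arches.

## 3. Surfaces in trivial tangles

Consider a ball or solid torus $W$ containing a trivial system $t$ of at most two arcs. A properly embedded compact orientable surface in $W-t$ is *tight* if no component is closed or a disc, and no component has a compressing disc meeting $t$ at most once. It is *reduced* if, in addition, no component is $\partial$-parallel in $W-t$.

We use three standard facts.

**(F1)** A nonempty tight surface has a $\partial$-compressing disc in $W-t$. To find one, take an outermost arc of a minimal intersection with bridge discs and a meridian disc. A $\partial$-compression of a non-annular component preserves tightness.

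**(F2)** A tight component inside the product region of a $\partial$-parallel surface is $\partial$-parallel [W].

**(F3)** A $\partial$-compression of a tight annulus that is not $\partial$-parallel yields an essential disc $\Delta$, which can be pushed off the original surface. Cutting along $\Delta$ gives one or two trivial tangles containing the surface. We call the copies of $\Delta$ *scars*. The annulus is now $\partial$-parallel and covers a scar.

**Lemma 1.** *A ball with at most one arc contains no nonempty tight surface. In a solid torus with no arcs, or a ball with two, every tight surface consists of $\partial$-parallel annuli.*

*Proof.* The solid torus case is standard. On the boundary of a ball, each boundary curve of a tight surface has at least two punctures on each side. This proves the first statement, and shows that with two arcs all boundary curves are parallel.

A $\partial$-compression of a non-annular component would give three such curves bounding an unpunctured pair of pants. That requires six punctures. So every component is an annulus. Considered alone, it $\partial$-compresses across the unpunctured annulus between its boundary curves, and hence is $\partial$-parallel. ∎

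**Lemma 2.** *If a reduced surface has a $\partial$-compression on a non-annular component $P$, then it has one whose result is reduced.*

*Proof.* Suppose the result has a $\partial$-parallel component, and let $P'$ be an innermost one. It comes from $P$. By (F2), the band that restores $P$ lies outside the product region of $P'$.

If the compressing arc did not separate $P$, then $P$ would be $P'$ with this band, and so would be $\partial$-parallel. Hence a nonseparating arc always gives a reduced result.

Otherwise, use the product region of $P'$ to $\partial$-compress along a nonseparating arc of $P'$ that misses the band. This arc is also nonseparating in $P$. ∎

**Lemma 3.** *Let $F$ be tight in a solid torus with one bridge $b$, with no $\partial$-parallel annulus. If $\chi(F)=0$, then $F$ consists of nested long arches covering $b$. If $\chi(F)=-1$, then $F$ consists of long arches with one band, which cuts out a disc containing $\partial b$.*

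*Proof.* Suppose $F$ has a $\partial$-compression on an annulus. By Lemma 1 the disc $\Delta$ is not a meridian, so it cuts off a ball containing $b$. By Lemma 1 again, $F$ consists of $\partial$-parallel annuli in the remaining solid torus. Each must cover the scar, so they are nested long arches covering $b$. With (F1), this settles the case $\chi=0$.

Let $\chi(F)=-1$. If $F$ is reduced, Lemma 2 now shows that it consists of such arches and one band. The band lies in an annular region, so it cuts out a disc. By tightness this disc contains both punctures.

Otherwise the non-annular component is parallel to a subsurface of $T$. This is a once-holed torus, or a pair of pants with two long boundary curves, and its short boundary curve encloses $\partial b$. So this component is a long arch with a band of the stated kind. Apply the case $\chi=0$ to the other components. ∎

**Lemma 4.** *Let $F$ be tight in a solid torus with two bridges, with no $\partial$-parallel annulus. Suppose $F$ has a $\partial$-compression on an annulus.*

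*(a) If $\chi(F)=0$, then $F$ is a tube system or is of one of the following kinds:*

- $\mathcal A$: *nested long arches covering both bridges;*
- $\mathcal A'$: *long arches that separate the two bridges;*
- $\mathcal R$: *nested ring arches, possibly under long arches covering both bridges.*

*(b) If $\chi(F)<0$, then $F$ separates the bridges, and the punctures of some annular region are exactly the ends of one bridge. If $\chi(F)=-1$, then $F$ is an end.*

We call the surfaces in (a) *systems*. By (F1), every nonempty reduced surface with $\chi=0$ is a system.

*Proof.* Cut along the disc $\Delta$ of (F3).

Suppose $\Delta$ is a meridian or cuts off both bridges. We obtain a ball with two arcs and, in the second case, also a solid torus with none. By Lemma 1, all components of $F$ are $\partial$-parallel annuli in these pieces. Each covers a scar.

The annuli in the solid torus are nested long arches covering $t$. If there are no others, $F$ is of kind $\mathcal A$.

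The annuli in the ball have parallel boundary curves on the four-punctured sphere. Choose an unpunctured annulus on the sphere that contains these curves and the scars, and push it inward. It cuts off a ball $N\supset t$, which is a neighbourhood of a trivial arc of $V$. An annulus covering every scar on the sphere is a copy of $U$. When there are two scars, an annulus covering only one is a copy of $M_x$ or $M_y$. So $F$ is a tube system.

Now suppose $\Delta$ cuts off one bridge $b'$. By Lemma 1, $F$ lies in the solid torus containing the other bridge $b$. The annuli of $F$ that are $\partial$-parallel there form a nonempty nested family covering the scar. Push them into a thin collar. By tightness they are long arches or ring arches, and they cover $b'$ alone. The innermost one gives the annular region in (b). Lemma 3 describes the remaining components. It gives $\mathcal A'$ or $\mathcal R$ if $\chi=0$, and an end if $\chi=-1$. ∎

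## 4. Cutting the surface in half

Fix $K$ and $S$ as in Theorem B. Let $X$ and $Y$ be the two sides of $S$, with $K\subset X$, and put $F_\pm=S\cap V_\pm$.

A bridge torus transverse to $S$ is *good* if neither $F_+$ nor $F_-$ has a disc component. Every bridge torus meets $S$, because a handlebody contains no closed incompressible surface. For a good torus, all curves of $S\cap T$ are essential in $S$, and an innermost curve argument shows that $F_\pm$ are tight.

**Lemma 5.** *A good bridge torus exists.*

*Proof.* In this proof we also allow tori with one bridge on each side. Call $T$ *weakly reducible* if $V_+-K$ and $V_--K$ contain disjoint essential discs.

Suppose $T$ is not weakly reducible. Sweep out $S^3$ by copies of $T$, in general position with respect to $S$, between two spines, each a core circle joined to the bridges. Label a regular level $+$ (respectively $-$) if one of its curves of intersection with $S$ bounds an essential disc above (respectively below) it, missing $K$.

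Since $S$ meets both spines, the highest levels are labelled $+$ and the lowest $-$. The curves of one level, or of two levels separated by one critical point, can be drawn disjointly on $T-K$. They therefore never carry opposite labels, so some level is unlabelled. At that level a disc component of $F_\pm$ has trivial boundary in $T-K$. It can be removed by an isotopy that only deletes curves. Repeating this gives a good torus.

Suppose $T$ is weakly reducible. The two discs are not both meridians. If both are separating, then one cuts off all the bridges on its side, because $K$ is connected. Their boundaries are then nested, and we can replace the outer disc by a meridian.

So we may assume that one disc cuts $V_+$ into a ball $B$, and the other cuts a ball $B'$ off $V_-$. If $B'$ contains all the lower bridges, then $K$ is trivial or 2-bridge. This is impossible by [HT].

Otherwise the ball $B\cup B'$ meets $K$ in one arc. Thus $K=K_1\#K_2$, where $K_2$ is trivial or 2-bridge, and $\partial(V_+\cup B')$ is a one-bridge torus for $K_1$. Use innermost discs to move $S$ off the summing sphere. It is then meridionally incompressible for one summand, which must be $K_1$.

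By the previous paragraphs, the one-bridge torus of $K_1$ is not weakly reducible, and so can be made good. Tie $K_2$ back in, inside a small ball about a puncture, with one new maximum above the torus and one new minimum below. ∎

Call a half *special* if it has a $\partial$-compression on an annulus. Call a good torus *admissible* if both halves have $\chi=-1$ and no $\partial$-parallel annulus, and each is special or is a system with one band. By Lemma 4(b), a special half is then an end.

**Lemma 6.** *An admissible torus exists.*

*Proof.* Take a good torus minimizing $|S\cap T|$. Both halves are reduced, since an innermost $\partial$-parallel component could be pushed across $T$. If both have $\chi=-1$, apply (F1) and Lemmas 2 and 4.

Otherwise, say, $\chi(F_+)=-2$ and $F_-$ is a system. In any system, an annular region with exactly two punctures contains the two ends of one bridge. So if $F_+$ were special, Lemma 4(b) would give an upper bridge and a lower bridge with the same ends. This is impossible because $K$ is connected.

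Hence Lemma 2 gives a $\partial$-compression that keeps $F_+$ reduced. Realized as an isotopy, it adds one band to $F_-$. Now $\chi(F_+)=-1$, and we treat $F_+$ as in the first paragraph. ∎

## 5. Proof of Theorem B

### Regions

Let $T$ be admissible. A disc region contains at least two punctures, so there are at most two disc regions, and they lie in $X$. The surface $F_+\cup(Y\cap T)$ is closed and orientable, so $\chi(Y\cap T)$ is odd. As $\chi(T)=0$, it follows that
$$\chi(Y\cap T)=-1,\qquad \chi(X\cap T)=1.$$
Thus $Y\cap T$ consists of annuli and one region $Q$ with $\chi=-1$. Apart from annuli, $X\cap T$ is either one disc $D$, or two discs and an unpunctured region $Q'$ with $\chi=-1$.

For each half that is not special, fix a system from which it *comes*. Let $a_\pm\subset T$ be the arc of the $\partial$-compression that removes its band, and let $T_\pm$ be the resulting good torus. There are two possibilities.

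- An *$X$-half* has $a_\pm\subset X$. Then $\chi(X\cap T_\pm)=2$, so $X\cap T_\pm$ consists of two discs and annuli. The system is a tube system whose chamber lies in $Y$ and contains the band. Each family has an odd number of curves.
- A *$Y$-half* has $a_\pm\subset Y$. The arc is essential in $Q$, since it creates no unpunctured disc. Then $Y\cap T_\pm$ consists of annuli, and $T_\pm$ has no more disc regions than $T$. If the system is a tube system, each family has an even number of curves.

Special halves, and halves from $\mathcal A'$ or $\mathcal R$, separate their two bridges.

### Three rules

**Rule 1.** *At most one half separates its bridges. There is at most one 4-curve, and it meets the arc of every half that comes from $\mathcal A$ or from a tube system.*

If both halves separated their bridges, the punctures of a disc region would be the ends of both an upper and a lower bridge. So some half comes from $\mathcal A$ or from a tube system. These systems have no 4-curve. One band cannot create two, because the curve it splits would bound an unpunctured disc.

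**Rule 2.** *Suppose $T$ has long curves and one half comes from an $M$-system. Then the other half is special, or comes from $\mathcal A'$ or from $U^m$ without arches. None of its components is a long arch covering both bridges.*

The long curves are meridians on the first side, hence longitudes on the second. So the second side has no $M$-system. A longitudinal arch covering both bridges would be $\partial$-parallel on its other side.

**Rule 3.** *Suppose $a_+$ and $a_-$ both lie in $Q$, or both in $Q'$. If this region is a pair of pants, no boundary curve meets both arcs. If it is a once-holed torus, the long curves of the two systems have intersection number at least two.*

Let $E_\pm$ be the $\partial$-compressing discs. In a pair of pants, suppose both arcs meet the boundary curve $c$. If $a_\pm$ joins $c$ to another curve $c'$, replace $E_\pm$ by two copies of it banded together around $c'$. Both arcs are now isotopic to the unique essential arc from $c$ to itself. So $E_+$ and $E_-$ glue to a disc.

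In a once-holed torus, arcs whose slopes meet at most once can be made equal or disjoint. If they are equal, glue $E_+$ to $E_-$. Otherwise they cut the region into a disc, to which we glue two copies each of $E_+$ and $E_-$.

In every case we obtain a disc missing $K$. Its boundary consists of essential arcs lying alternately in $F_+$ and $F_-$, so it is essential in $S$. This is a contradiction.

**Swapping.** If one half is an $X$-half and the other a $Y$-half, their arcs can be taken disjoint. We may then interchange the heights of the two saddles between $T_+$ and $T_-$. The new middle level is admissible, because each of its halves is the same system as before with one band.

### Case 1: some admissible torus has just one disc region $D$

The short curves are concentric, and $Q$ lies just outside them.

A half from $\mathcal R$ has its band under the innermost ring arch, since otherwise it would be special. It therefore has two disc regions. So in the present case every $Y$-half comes from $\mathcal A$, $\mathcal A'$ or $M_x^i$.

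**1a. Both halves are $Y$-halves, and neither comes from $\mathcal A'$.**

If $Q$ is a pair of pants, then $T$ has long curves. By Rule 2, both halves come from $\mathcal A$. Both arcs then meet $\partial D$, contrary to Rule 3.

So $Q$ is a once-holed torus, and each arc replaces $\partial Q$ by two long curves. The two systems have the same number of short curves. They are not both $M$-systems, by Rule 3, because meridians of $V_+$ and $V_-$ meet once. So each is a single arch, and we have (I).

From now on, assume that 1a does not hold.

**1b. $D$ has at least three punctures.**

Neither half separates its bridges, so one of them, say the upper, is an $X$-half. Its arc cuts $D$ into two twice-punctured discs. By Rule 1, the 4-curve $\partial D$ is the only short curve, and both arcs meet it. So each half either is a head with a band from $x$ to $y$, or comes from $\mathcal A$. If $T$ has no long curves, we have (I).

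Suppose $T$ has long curves. Then so do both systems, and Rule 2 excludes $M_xM_y$. The upper component at $\partial D$ is thus a once-holed torus. If $a_-$ had both ends on $\partial D$, the lower component would be one too, and $S$ would be disconnected. So $a_-\subset Q$ joins $\partial D$ to a long curve. Swapping now gives an admissible torus as in 1c.

**1c. $D$ has two punctures.**

Special halves, and halves from $\mathcal A$ or $\mathcal A'$, are ends. In an $X$-half, only one of the two discs of $T_\pm$ survives in $T$. So the band meets the boundary $y$ of the other disc, and $y$ is alone in its family. If the system is a head, the half is a hook. In particular, this is so whenever the system is not an $M$-system.

The halves do not both come from $M$-systems. If they did, one would be an $X$-half. Its band meets $y$, so $T$ would have long curves, contrary to Rule 2.

Thus one half is a hook or an end. A hook has one short curve, or two 2-curves and a 4-curve. An end has one short curve from its band, and a 2-curve and a 4-curve from each ring arch. By Rule 1, the short curves are as stated in (II).

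It remains to identify a half that comes from an $M$-system other than a head.

Suppose it is a $Y$-half, from $M_x^i$. Its arc changes the number of short curves by one, and removes the 4-curve if there is one. So $i=2$, and the half is a clasp.

Suppose it is an $X$-half. The system has at most four short curves, so its families have sizes three and one. It is therefore $UM_x^2$ or $M_x^3M_y$. The band must create a 4-curve while reducing the number of short curves, so it joins $y$ to the outermost copy of $x$.

Now $T$ has long curves and three short curves. Neither a half from $\mathcal A'$ nor a hook with head $U$ has such a boundary. So the other half is special, by Rule 2. All punctures lie inside the 4-curve, so a long arch of that half would cover both bridges, which Rule 2 excludes. Hence all long curves lie on its one non-annular component, and there are only two of them. The system is therefore $UM_x^2$, and we have a sleeve and an end. This gives (II).

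### Case 2: every admissible torus has two disc regions

Each half now comes from $\mathcal R$ or from a tube system.

**2a. One half, say the lower, comes from $\mathcal R$.**

The number of ring arches is even, because both bridges lie in $X$. By Rule 1 there are two, and the band meets the 4-curve of the inner one.

So $Q$ is a pair of pants. It is bounded by the remaining 4-curve $z$, the boundary $y$ of the new disc, and the outermost curve $x$ of a family of $p$ curves around the other disc. There are two possibilities.

- The band crosses its annulus. Then $p=1$, and $a_-$ joins $y$ to itself.
- The band has both ends on the 4-curve. Then $p=3$, and $a_-$ joins $y$ to $x$.

By Rule 1, the upper half comes from a tube system and $a_+$ meets $z$. If it were an $X$-half, swapping would destroy the disc bounded by $y$ and put us in Case 1. So $a_+\subset Q$.

By Rule 3, either $a_+$ joins $z$ to itself, or $p=1$ and it joins $z$ to $x$. The families of the upper system then have sizes $(p+1,2)$ or $(0,2)$. This system has the same long curves as $T$, so by Rule 2 it is not an $M$-system. Its families therefore have equal size. Thus $p=1$, and the band joins the outer curves of $U^2$.

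The components that contain short curves already form a closed surface. Since $S$ is connected, there are no long curves. This is (IIIa).

**2b. Both halves come from tube systems.**

The disc regions of $T_\pm$ survive in $T$, since otherwise $T$ would have at most one. If both systems contained $U$, the innermost copies would form a torus component of $S$. So we may assume that the upper system is $M_x^iM_y^j$. It has $i+j$ long curves and $i+j$ short curves.

*Suppose $T$ has no long curves.* Then $i+j=2$, and the band joins the two long curves. The system is $M_xM_y$, because $M_x^2$ would leave only one disc. So the curves of $T$ are $x$, $y$ and a 4-curve, which $a_-$ meets by Rule 1.

If $a_-\subset Q'$, the lower system is a head with two long curves. By Rule 3 it is not $M_xM_y$, so we have (IIIb). If $a_-\subset Q$, the lower system has no long curves and at most four short ones, so it is $U^2$.

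*Suppose $T$ has long curves.* By Rule 2 the lower system is $U^m$. Its band turns one outermost curve into two long curves, and $m\ge2$. So $T$ has $2m-1$ short curves, and its two long curves separate the two discs from each other.

The long curves of an $M$-system do not separate the punctures. Hence $a_+$ does not join a short curve to itself, and so it creates no new long curves. It follows that $i+j=2$, that $m=2$, and that $a_+$ joins a short curve to a long one. Since $m$ is even, $a_-$ lies in $Q$, where it joins the two long curves. By Rule 3, $a_+$ is not in $Q$. So the upper half is an $X$-half, and it comes from $M_xM_y$.

*It remains to exclude an $X$-half from $M_xM_y$ paired with a $Y$-half from $U^2$.* Let $C\subset T_+$ be the chamber. A meridian disc of the upper solid torus that misses $\alpha$ and $M_xM_y$ lies in $Y$. Its boundary is essential in $C$.

The part of $Y$ between $T_+$ and $T_-$ is a product $C\times[0,1]$. Its bottom lies in $S$, except for the two annuli of $Y\cap T_-$, which are collars of $x$ and $y$. Extend the disc down this product, avoiding the two collars. The result compresses $S$, a contradiction.

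This proves Theorem B. ∎

## 6. Proof of Theorem A

### The surface

Let $A$ be an annulus on the standard torus $T$ whose core is a trefoil, and let $A'$ be the complementary annulus. Let $\ell\subset A\times[-1,1]$ be a small round circle, symmetric about $A\times0$ and crossing it at points $x,y$.

The manifold $H=A\times[0,1]-\operatorname{int}N(\ell)$ is the exterior of a trivial two-string tangle, whose second string fills the hole of $A$. It is a handlebody. Its fundamental group is free on the meridians $u$ and $v$ of the two strings, where $u$ is the core of $A$.

On the four-holed sphere $A-\operatorname{int}N(\ell)$, choose the curve $w$ along which a 2-handle produces the exterior of the figure-eight knot. With respect to the discs $E_u,E_v$ dual to $u,v$, it reads the standard 2-bridge relator
$$w=u\,v\,u^{-1}v^{-1}u\,v^{-1}u^{-1}v\,u\,v^{-1}.$$
Because the resulting link has one component, $w$ separates $x$ from $y$, and it separates the two components of $\partial A$. Let $\beta\subset A$ be an arc from $y$ to $\partial A$ that misses $w$. Put
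$$Y=A\times[-1,1]-\operatorname{int}N(\ell\cup\beta),\qquad S=\partial Y.$$

The other side $X$ of $S$ is the boundary connected sum of a trefoil exterior and the solid torus $N(\ell)$. So $S$ has genus two, and $\pi_1X=G*\langle\ell\rangle$, where $G$ is the trefoil group.

### The knot

Take the $(2,1)$-cable of $\ell$, drawn with two maxima and two minima. Modify one strand at $y$: let it run out along $\beta$, once around $A'$, and back along $\beta$, descending all the time. The result is a (1,2)-knot $K\subset X$. It represents $\ell^2f$, where $f\in G$ is the nontrivial class of the core of $A'$.

*Every essential disc $E\subset X$ meets $K$ at least twice.* The disc gives a free splitting of $\pi_1X$. Since $G$ is freely indecomposable and not cyclic, it is conjugate into a vertex group of this splitting.

If $E$ is nonseparating, intersection with $E$ is a surjection onto $\mathbb Z$ that kills $G$. Hence $K\cdot E=\pm2$.

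If $E$ separates and meets $K$ at most once, it misses $K$. By the theorems of Kurosh and Grushko, the groups of its two sides are a conjugate of $G$ and a cyclic group generated by an element of $\ell$-exponent one. As $K$ has $\ell$-exponent two, it would be a square. But $\ell^2f$ is cyclically reduced of length two in the free product, so it is not a square.

### Discs in the halves of $Y$

The pair of pants $Q=Y\cap T$ cuts $Y$ into two copies $Y_\pm$ of $H$. The curves of $\partial Q$ are $u$, $v$ and $w$. The surfaces $S\cap Y_\pm$ are also pairs of pants.

*Every essential disc $E\subset H$ meets $\partial Q$ at least six times.* We use Whitehead's graph method. Cut $\partial H$ along $\partial E_u\cup\partial E_v$, obtaining a sphere with four holes $u^\pm,v^\pm$. The curves $u,v,w$ become:

- one arc from $u^+$ to $u^-$;
- one arc from $v^+$ to $v^-$;
- two or three arcs between each $u^\pm$ and each $v^\pm$, as one reads from the word.

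Put all curves in pairwise minimal position. If $\partial E$ misses $E_u\cup E_v$, it divides the four holes into two nonempty sets, and so crosses at least six arcs. Otherwise two outermost subdiscs of $E$ give two subarcs of $\partial E$, each running from a hole back to itself. Each separates one of the other three holes from the remaining two, and so crosses at least three arcs. This proves the claim.

### Discs and annuli in $Y$

Let $Z\subset Y$ be a properly embedded disc or annulus whose boundary curves are essential in $S$. Put $\partial Z$ in minimal position with respect to $\partial Q$. Since $Q$ is incompressible, we can remove the trivial circles of $Z\cap Q$.

Suppose $Z$ is a disc. Then $Z$ itself, or an outermost subdisc, is an essential disc in $Y_\pm$ meeting $\partial Q$ at most twice. This is impossible. So $S$ is incompressible in $Y$, and hence is meridionally incompressible for $K$.

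Suppose $Z$ is an annulus. *Then its two boundary curves are parallel in $S$.*

To see this, assume first that $Z\cap Q$ contains arcs. Then some piece of $Z$ is a disc in $Y_\pm$ meeting $\partial Q$ two or four times. That disc is inessential, so its boundary forms a bigon with $\partial Q$. By minimality, the bigon lies in $Q$. Hence $Z\cap Q$ has an arc that is inessential in $Q$. An outermost such arc is essential in $Z$, by the previous paragraph and minimality, so it gives a $\partial$-compression of $Z$. As $Y$ is irreducible and has incompressible boundary, $Z$ is $\partial$-parallel.

If there are no arcs, $Q$ cuts $Z$ into annuli whose boundary curves are each parallel to $u$, $v$ or $w$. These three classes are pairwise non-conjugate in $\pi_1H$, even up to inversion. So all the curves are parallel to the same one.

### Comparison with the nine types

Surfaces of types 1–5, 8 and 9 bound handlebodies by construction. Our surface does not, because $\pi_1X$ is not free and $\partial Y$ is incompressible in $Y$.

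A surface of type 6 or 7 is compressible on the side containing the knot. Its other side contains an annulus whose boundary curves are essential and not parallel in the surface. This is the annulus $A_1$ in the proofs of [E, Theorems 2.6 and 2.7]. In type 6 it joins a nonseparating curve to a separating one. In type 7 it joins nonseparating curves on opposite sides of a separating curve.

Our $Y$ has incompressible boundary and contains no such annulus, so it is homeomorphic to neither side. Therefore $S$ is of none of the nine types. ∎

In the notation of [E], this surface has saddle sequence 1, 8, 7, 3. That sequence is missing from the list in the proof of Claim 3.23 there. The proof of [E, Theorem 4.1], on tunnel number one knots, relies on the nine-type list. I make no claim about that application here.

## References

[BS] D. Bachman and S. Schleimer, *Distance and bridge position*, Pacific J. Math. 219 (2005), 221–235.

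[CG] A. Casson and C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987), 275–283.

[E] M. Eudave-Muñoz, *Incompressible surfaces and (1,2)-knots*, Geom. Topol. Monogr. 12 (2007), 35–87; arXiv:math/0703132.

[E′] M. Eudave-Muñoz, *Incompressible surfaces and (1,1)-knots*, arXiv:math/0201121.

[HT] A. Hatcher and W. Thurston, *Incompressible surfaces in 2-bridge knot complements*, Invent. Math. 79 (1985), 225–246.

[O] M. Ozawa, *Closed incompressible surfaces of genus two in 3-bridge knot complements*, arXiv:math/0702867.

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
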